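\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\Sel{\mathrm{Sel}}
\def\Sha{\mathrm{Sha}}
\def\Br{\mathrm{Br}}
\def\Pic{\mathrm{Pic}}

\begin{document}
\begin{frontmatter}

\title{Moments of Selmer groups of elliptic curves at the characteristic prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen and Rains conjectured a finite value for every moment of the size of the $p$-Selmer group of elliptic curves over a global field. We show that this is false over every global function field of characteristic $p$: for $m>10$, the $m$-th moment is infinite. For $p\geq5$, the conjecture cannot be repaired by restricting to squarefree discriminants or by removing a thin set. We also find infinite moments in the large finite field limit, and for hyperelliptic Jacobians, where the fifth moment already diverges in genus at least five.
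\end{abstract}

\end{frontmatter}

\section{Introduction}

Selmer groups are the usual means of bounding the rank of an elliptic curve, and their distribution is the subject of precise conjectures. For a global field $K$ and a prime $p$, Poonen and Rains (\cite{PR}, Conjecture 1.1) predicted the distribution of $\Sel_p(E)$, its average size, and all of its moments, as $E$ runs over the elliptic curves over $K$ ordered by height. The prediction for the moments is
\begin{equation}\label{PRconj}
\text{average of }(\#\Sel_p(E))^m=(1+p)(1+p^2)\cdots(1+p^m).
\end{equation}
Their model was extended to $p^\infty$-Selmer groups in \cite{BKLPR}.

We study the case where $p$ is the characteristic of $K$, so that $\Sel_p(E)$ is defined by flat cohomology. Let $K$ be the function field of a smooth projective geometrically connected curve $B$ over $k=\FF_q$, where $q$ is a power of $p$. The height of $E/K$ is the degree of its Hodge bundle $\omega_E$, which is one twelfth of the degree of its minimal discriminant. For a set $\cF$ of isomorphism classes of elliptic curves, let $M_m(\cF,d)$ be the average of $(\#\Sel_p(E))^m$ over the members of $\cF$ of height at most $d$. We write $M_m(d)$ when $\cF$ contains all curves.

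There is good evidence for \eqref{PRconj}, and some of it concerns the characteristic prime.

\begin{thm}[Known results]\label{known}
~
\begin{enumerate}
\item (\cite{BS}, \cite{BSS}) Over $\mathbb{Q}$, the average size of $\Sel_\ell$ is $\ell+1$ for $\ell=2,3,5$, and the second moment for $\ell=2$ is at most $15$.
\item (\cite{dJ}, \cite{Ach}) Over $\FF_q(t)$, the average sizes of $\Sel_3$ and $\Sel_2$ are at most $4+O(1/q)$ and $3+O(1/q)$. Characteristics $3$ and $2$ are allowed.
\item (\cite{Lan}, \cite{FLR}) Over $\FF_q(t)$, all moments of $\#\Sel_\ell$ take the predicted values if first $q\to\infty$ through powers prime to $2\ell$, and then the height tends to infinity.
\end{enumerate}
\end{thm}

Nevertheless, \eqref{PRconj} fails at the characteristic, for every $K$. Thin sets are recalled in Definition \ref{thin}.

\begin{thm}[Main theorem]\label{main}
Let $K$ be a global function field of characteristic $p$ with constant field $\FF_q$.
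\begin{enumerate}
\item For every real number $m>10$,
$$M_m(d)\geq q^{(m-10)(1-1/p)d-o(d)}\qquad(d\to\infty).$$
In particular, \eqref{PRconj} is false for every $m\geq11$.
\item Let $p\geq5$, and let $\cF$ be one of the following sets:
\begin{itemize}
\item[(a)] the curves with squarefree minimal discriminant;
\item[(b)] the curves with $j$-invariant outside $K^p\cup T$, where $T\subset K$ is a given thin set.
\end{itemize}
Then $\limsup_{d\to\infty}M_m(\cF,d)=\infty$ for all sufficiently large $m$. In case (a) with $K=\FF_q(t)$, any $m>250$ will do.
\end{enumerate}
\end{thm}

The curves responsible for Theorem \ref{main}.1 are Frobenius twists, and their $j$-invariants lie in $K^p$. One might hope to save \eqref{PRconj} by discarding them. Theorem \ref{main}.2 shows that this does not suffice.

It is known that individual curves in characteristic $p$ can have very large $p$-Selmer groups. Descent by Frobenius and Verschiebung was developed by Voloch \cite{Vol} and Ulmer \cite{U91}. Ulmer \cite{U14,U19} studied the growth of Tate--Shafarevich groups under Frobenius twists and in Kummer families. For the latter he uses orbits of multiplication by $p$ on characters, as Shioda \cite{Shi} did for Picard numbers. The underlying phenomenon goes back to Artin's work on supersingular K3 surfaces \cite{Art}. Our constructions follow these ideas. What we add are lower bounds for $\Sel_p$ over a fixed finite field that are uniform enough to be weighed against the number of curves, and the resulting disproof of \eqref{PRconj}.

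\begin{ques}
Does \eqref{PRconj} hold at the characteristic prime for $m\leq10$?
\end{ques}

\begin{rem}
We do not answer this question. Our curves have density zero, so they do not affect the predicted distribution. They also say nothing about primes other than the characteristic. Since our lower bounds are exponential, they are unaffected by changing the height by a bounded amount or by weighting curves by their automorphisms.
\end{rem}

The same method applies in two other settings.

\begin{exm}[=Corollaries \ref{largeq} and \ref{hyper}]
Theorem \ref{known}.3 does not extend to powers $q$ of $\ell$. For Jacobians of odd degree hyperelliptic curves of genus $g$ over $\FF_q(t)$, with $q$ odd, the $m$-th moment of $\#\Sel_p$ is infinite for $m>4+4/g$.
\end{exm}

Section 2 counts elliptic curves and collects the cohomological facts that we use. Section 3 treats Frobenius twists and proves Theorem \ref{main}.1. Section 4 treats curves with separable $j$-invariant and proves Theorem \ref{main}.2. The two further examples are in Section 5.

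\section{Preliminaries}

Let $\gamma$ be the genus of $B$. For a place $v$, we write $\cO_v$ for the completed local ring, $\mathfrak m_v$ for its maximal ideal, $k_v$ for its residue field and $q_v=\#k_v$. Cohomology of group schemes is fppf cohomology, and
$$\Sel_p(A)=\ker\Big(H^1(K,A[p])\to\prod_vH^1(K_v,A)\Big)$$
for an abelian variety $A$. Implied constants may depend on $K$ and on other fixed data.

We often use the fact that an effective divisor of degree $O(n)$ contains only $o(n)$ places. Indeed, for each $r$ there are finitely many places of degree at most $r$, and the divisor contains $O(n)/r$ others.

\begin{defn}
A \emph{Weierstrass equation on} a line bundle $L$ on $B$ is an equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in H^0(B,L^i).$$
The usual changes of coordinates form a group $G_L$ acting on these equations. Its underlying set is $k^\times\times H^0(L)\times H^0(L^2)\times H^0(L^3)$.
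\end{defn}

If $n=\deg L$ is nonnegative and greater than $2\gamma-2$, then there are $q^{16n+5(1-\gamma)}$ equations, and $\#G_L=(q-1)q^{6n+3(1-\gamma)}$. An equation with discriminant $\Delta\neq0$ defines an elliptic curve of height at most $n$, with equality if the equation is minimal everywhere.

\begin{lem}\label{allcurves}
There are at most $q^{10d+O(1)}$ elliptic curves of height at most $d$. If $B=\PP^1$, there are at most $96q^{10d+1}$.
\end{lem}

\begin{proof}
Fix an effective divisor $D$ of degree greater than $2\gamma-2$, with $D=0$ if $\gamma=0$. Every $E$ has a Weierstrass equation on $L=\omega_E(D)$, because the obstructions to gluing local equations lie in $H^1(L^i)=0$ for $i=1,2,3$. The stabilizer of this equation in $G_L$ embeds in $\mathrm{Aut}(E)$, so it has order at most $24$. Hence a given $L$ of degree $n$ accounts for at most $24q^{10n+2-2\gamma}/(q-1)$ curves. Now sum over all $L$ with $\deg D\leq\deg L\leq d+\deg D$.
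\end{proof}

\begin{lem}\label{semistable}
There are at least $q^{10n-o(n)}$ semistable elliptic curves of height $n$. If $B=\PP^1$ and $n\geq1$, there are at least $2^{-4n-1}q^{10n+1}$.
\end{lem}

\begin{proof}
Fix $L$ of degree $n>\max(0,2\gamma-2)$. In the standard notation, put
$$(h,j)=\begin{cases}(a_1,3)&p=2,\\(b_2,4)&p=3,\\(c_4,6)&p\geq5.\end{cases}$$
Then $h$ is a section of $L^w$ with $w=1,2,4$ respectively, and $h$ does not involve $a_j$. A fibre can be cuspidal only at a zero $v$ of $h$. At such a place, $\Delta(v)$ is a nonzero constant times $a_3(v)^4$, $b_4(v)^3$ or $c_6(v)^2$ respectively. Thus, once the other coefficients are fixed, exactly one value of $a_j(v)$ gives a cusp at $v$.

For at least half of the choices of the other coefficients we have $h\neq0$. Let $D$ be the reduced zero divisor of $h$. Since $j>w$, the map $H^0(L^j)\to H^0(D,L^j|_D)$ is surjective. So the proportion of $a_j$ giving no cusp is
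$$\prod_{v\in D}(1-q_v^{-1})\geq2^{-\#D},$$
where $\#D=o(n)$ and $\#D\leq4n$. As $D$ is nonempty, the resulting equations have $\Delta\neq0$. They are minimal and semistable. Two of them define isomorphic curves only if they are in the same $G_L$-orbit, and dividing by $\#G_L$ gives both bounds.
\end{proof}

Next we recall three standard results. A superscript $(p)$ denotes pull-back by the absolute Frobenius of the base. For a section $z$ of a vector bundle $\cV$, we write $z^{(p)}$ for the induced section of $\cV^{(p)}$.

\begin{thm}[\cite{AM}, Proposition 1.1]\label{artinmilne}
Let $\mathcal A$ be a principally polarized abelian scheme over a scheme of characteristic $p$, with Hodge bundle $\omega$. Let $V:\mathcal A^{(p)}\to\mathcal A$ be the Verschiebung and $\cC=V^*:\omega\to\omega^{(p)}$. Then there is an exact sequence of group schemes
$$0\to\ker V\to\omega\xrightarrow{\ \wp\ }\omega^{(p)}\to0,\qquad\wp(z)=z^{(p)}-\cC z.$$
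\end{thm}

\begin{rem}
The cited result resolves the Cartier dual of a finite flat group scheme of height one. We apply it to the kernel of Frobenius, whose dual is $\ker V$. For an elliptic curve, $\cC$ is multiplication by the Hasse invariant. For a Jacobian, it is the relative Cartier operator.
\end{rem}

\begin{thm}[\cite{Mil}, Chapter III, Section 4]\label{cartier}
Let $X$ be a smooth variety over a perfect field of characteristic $p$. Let $B^1\subset Z^1\subset\Omega^1$ be the sheaves of exact, closed and all $1$-forms, and let $C$ be the Cartier operator. The following sequences of \'etale sheaves are exact:
\begin{gather}
0\to\cO_X\xrightarrow{F}\cO_X\xrightarrow{d}B^1\to0,\qquad0\to B^1\to Z^1\xrightarrow{C}\Omega^1\to0,\label{seq1}\\
0\to\mathbb G_m\xrightarrow{p}\mathbb G_m\xrightarrow{d\log}Z^1\xrightarrow{1-C}\Omega^1\to0.\label{seq2}
\end{gather}
\end{thm}

\begin{thm}[\cite{Gro}, Section 4; \cite{U11}, Lecture 3]\label{brauer}
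Let $X$ be the minimal regular model of an elliptic curve $E$ over a global function field. There is a canonical isomorphism $\Br(X)\cong\Sha(E)$.
\end{thm}

We also need to compare Selmer groups over different fields.

\begin{lem}\label{basechange}
Let $E/K$ be an elliptic curve and $K'/K$ a finite separable extension.
\begin{enumerate}
\item If $K'/K$ is Galois with group $\Gamma$ of order prime to $p$, then $\Sel_p(E)\cong\Sel_p(E_{K'})^\Gamma$.
\item If $j(E)\notin K^p$, then $\Sel_p(E)\to\Sel_p(E_{K'})$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from restriction and corestriction, applied globally and at each place. For the second, we may assume that $K'/K$ is Galois with group $\Gamma$. The kernel is then contained in $H^1(\Gamma,E[p](K'))$. Suppose that $E(K')$ has a point of order $p$, and let $E'$ be the quotient of $E_{K'}$ by the subgroup it generates. The dual isogeny is inseparable, so $E_{K'}\cong E'^{(p)}$. This gives $j(E)\in K'^p\cap K=K^p$, a contradiction. Hence $E[p](K')=0$.
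\end{proof}

The plan of the proof is now as follows. By Lemma \ref{allcurves}, it is enough to find curves whose Selmer groups grow exponentially with the height. In both constructions below, the Selmer elements come from an additive map between two $k$-vector spaces of different dimensions. We use its cokernel in Section 3 and its kernel in Section 4.

\section{The inseparable case of the main theorem}

We work with abelian varieties, as this will be needed in Section 5. Let $A/K$ be a principally polarized abelian variety of dimension $g$, with good reduction over a dense open subset $B^\circ\subset B$. Suppose that the pair $(\omega,\cC)$ on $B^\circ$ is extended to a vector bundle $\cV$ on $B$ with a linear map $\cC:\cV\to\cV^{(p)}$. Define $\wp$ as in Theorem \ref{artinmilne}, and put
$$h_v=\#\mathrm{coker}\big(\wp:\cV(\cO_v)\to\cV^{(p)}(\cO_v)\big).$$

\begin{lem}\label{local}
If $c=v(\det\cC)$ is finite, then $h_v\leq q_v^{g(2c+1)}$. If $c=0$, then $h_v\leq p^g$.
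\end{lem}

\begin{proof}
Let $f\in\mathfrak m_v^{2c+1}\cV^{(p)}(\cO_v)$. The map $z\mapsto\cC^{-1}(z^{(p)}-f)$ is a contraction of $\mathfrak m_v^{c+1}\cV(\cO_v)$, because $pi-c\geq i+1$ for $i\geq c+1$. Its fixed point solves $\wp(z)=f$, which proves the first bound. If $c=0$, it follows that $h_v$ is the order of the cokernel of $\wp$ on $k_v^g$. This equals the order of the kernel, which is at most $p^g$.
\end{proof}

\begin{prop}\label{twist}
If $h_v$ is finite for all $v\notin B^\circ$, then
$$\#\Sel_p(A^{(p)})\geq q^{h^0(\cV^{(p)})-h^0(\cV)}\prod_{v\notin B^\circ}h_v^{-1}.$$
\end{prop}

\begin{proof}
Theorem \ref{artinmilne} gives homomorphisms
$$H^0(B,\cV^{(p)})\xrightarrow{\ \delta\ }H^1(K,\ker V)\xrightarrow{\ \iota\ }H^1(K,A^{(p)}[p]).$$
The quotient $A^{(p)}[p]/\ker V$ is the Frobenius kernel of $A$. It has no nonzero $K$-point, so $\iota$ is injective.

If $\delta(f)=0$, then $f=\wp(z)$ for a rational section $z$ of $\cV$. A pole of $z$ of order $r$ would be a pole of $f$ of order $pr$. Hence $z$ is regular, and $\#\ker\delta\leq q^{h^0(\cV)}$.

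Let $W$ consist of the sections $f\in H^0(B,\cV^{(p)})$ that lie in $\wp(\cV(\cO_v))$ for all $v\notin B^\circ$. It is a subgroup of index at most $\prod_{v\notin B^\circ}h_v$. It remains to show that $\iota\delta(W)\subset\Sel_p(A^{(p)})$.

Let $f\in W$. If $v\notin B^\circ$, then $\delta(f)$ vanishes over $K_v$. If $v\in B^\circ$, then $\delta(f)$ extends to a class over $\cO_v$. Its image in $H^1(K_v,A^{(p)})$ therefore comes from $H^1(\cO_v,\mathcal A^{(p)})$, where $\mathcal A$ is the abelian scheme extending $A$. This group is zero by Lang's theorem and Hensel's lemma.
\end{proof}

\begin{cor}\label{twistE}
Let $E/K$ be a semistable elliptic curve of height $n>\max(0,2\gamma-2)$, with $\beta$ places of bad reduction. Then $E^{(p)}$ has height $pn$, and
$$\#\Sel_p(E^{(p)})\geq q^{(p-1)n}p^{-\beta}.$$
\end{cor}

\begin{proof}
The Frobenius twist of the minimal Weierstrass model is semistable, hence minimal, so $E^{(p)}$ has height $pn$. Take $\cV=\omega_E$, and let $B^\circ$ be the locus of good reduction. The Hasse invariant is a global section of $\omega_E^{p-1}$ that does not vanish at places of multiplicative reduction. So $h_v\leq p$ at these places, by Lemma \ref{local}. Finally, $h^0(\omega_E^p)-h^0(\omega_E)=(p-1)n$ by Riemann--Roch.
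\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
The map $E\mapsto E^{(p)}$ is injective on isomorphism classes. Indeed, the scheme of isomorphisms between two elliptic curves is finite \'etale over $K$, so it has no new points over $K^{1/p}$.

Put $n=\lfloor d/p\rfloor$. A curve of height $n$ has $o(n)$ bad places. By Lemma \ref{semistable} and Corollary \ref{twistE}, there are at least $q^{10n-o(n)}$ curves of height at most $d$ with $\#\Sel_p\geq q^{(p-1)n-o(n)}$. By Lemma \ref{allcurves},
$$M_m(d)\geq q^{10n+m(p-1)n-10pn-o(n)}=q^{(m-10)(p-1)n-o(n)}.\qedhere$$
\end{proof}

\section{The separable case of the main theorem}

In this section $p\geq5$. Fix $c\in k^\times$. For a positive integer $N$ prime to $p$, consider the elliptic curve
$$E_N:\ y^2=x^3+cs^Nx+cs^N$$
over $k(s)$. Its $j$-invariant is $1728\cdot4cs^N/(4cs^N+27)$, which is not a $p$-th power. Most of this section is devoted to the following bound.

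\begin{prop}\label{kummer}
$\#\Sel_p(E_N)\geq q^{N/300-p^2}$.
\end{prop}

Put $s=t^{12}$, $x=t^{4N}\xi$ and $y=t^{6N}\eta$. Over $k(t)$, the curve $E_N$ becomes
\begin{equation}\label{surface}
\eta^2=\xi^3+ct^{4N}\xi+c.
\end{equation}
This is a Weierstrass equation on $\omega=\cO_{\PP^1}(N)$. Its discriminant $-16c^2(4ct^{12N}+27)$ has $12N$ simple zeros. Hence it defines a smooth projective surface $\pi:X\to\PP^1$, whose singular fibres are $12N$ irreducible nodal cubics.

The group scheme $G=\mu_{12N}$ acts on $X$, with weights $1$, $-4N$, $-6N$ on $t$, $\xi$, $\eta$. The subgroup $\mu_{12}$ fixes $s$, $x$ and $y$. The cohomology of each sheaf in \eqref{seq1} is a finite-dimensional representation of $G$ over $k$, so it is graded by $\ZZ/12N$. A subscript $i$ denotes the part of weight $i$, and $\chi_i$ denotes the corresponding Euler characteristic.

\begin{defn}
For $i\in\ZZ/12N$, put $\alpha_i=\chi_i(\cO_X)$ and $\beta_i=\dim H^1(X,\Omega^1)_i$. Define subsets of $\ZZ/12N$ by
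$$I=\{i:2N\leq i\leq3N\},\qquad J=\{i:9N<i<10N\}.$$
\end{defn}

\begin{lem}\label{hodge}
We have $\chi_i(\Omega^1)=-\beta_i$ for all $i$. Moreover, $\alpha_i=1$ for $i\in J$, and $\alpha_i=\beta_i=0$ for $i\in I$.
\end{lem}

\begin{proof}
The form $d\xi/\eta$ has weight $2N$. The space $U=H^0(\PP^1,\omega)$ has basis $t^j\,d\xi/\eta$ for $0\leq j\leq N$, so its weights are the elements of $I$. The space $H^0(X,\Omega^2)$ has basis $t^j\,(dt/t)\wedge(d\xi/\eta)$ for $0<j<N$. By Serre duality, the weights of $H^2(\cO_X)$ are the elements of $J$. Since $H^1(\cO_X)=0$, this gives the assertions on $\alpha_i$.

Let $S\subset X$ be the reduced scheme of nodes of the fibres. The relative dualizing sheaf is $\pi^*\omega$, and there is an equivariant exact sequence
$$0\to\pi^*\Omega^1_{\PP^1}\to\Omega^1_X\to\pi^*\omega\to\pi^*\omega|_S\to0.$$
A nonzero section of $\omega$ cannot vanish at $12N$ points, so $H^0(\Omega^1_X)=0$. By Serre duality, $H^2(\Omega^1_X)=0$. This proves the first assertion.

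We now compute in the representation ring of $G$. From $R^1\pi_*\cO_X=\omega^{-1}$ and duality on $\PP^1$ we obtain
$$\chi(\pi^*\Omega^1_{\PP^1})=[U^\vee]-1,\qquad\chi(\pi^*\omega)=[U]-1.$$
As $G(\bar k)$ acts simply transitively on $S(\bar k)$, the sections of $\pi^*\omega|_S$ form the regular representation $R$. Therefore
$$[H^1(X,\Omega^1)]=[R]+2-[U]-[U^\vee].$$
A weight in $I$ occurs once in $R$ and once in $U$. It is nonzero and does not occur in $U^\vee$. Hence $\beta_i=0$ for $i\in I$.
\end{proof}

Let $\Phi:H^1(X,Z^1)\to H^1(X,\Omega^1)$ be the additive map induced by $1-C$.

\begin{lem}\label{kernel}
Suppose that $i\in J$ and $p^2i\in I$. Then the kernel of $\Phi$ on
$$W_i=H^1(X,Z^1)_{pi}\oplus H^1(X,Z^1)_{p^2i}$$
has at least $q$ elements.
\end{lem}

\begin{proof}
The weights $pi$ and $p^2i$ are distinct, since otherwise $i=p^2i\in I\cap J=\emptyset$. The semilinear maps $F$ and $C$ respectively multiply and divide weights by $p$. Hence \eqref{seq1} and Lemma \ref{hodge} give $\chi_{pj}(Z^1)=\alpha_{pj}-\alpha_j-\beta_j$ for every $j$. As $X$ is a surface,
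$$\dim H^1(X,Z^1)_{pj}\geq-\chi_{pj}(Z^1)=\alpha_j+\beta_j-\alpha_{pj}.$$
Adding these inequalities for $j=i$ and $j=pi$, we get
$$\dim W_i\geq\alpha_i-\alpha_{p^2i}+\beta_i+\beta_{pi}=1+\beta_i+\beta_{pi}.$$
On the other hand, $\Phi(W_i)$ lies in the sum of the parts of $H^1(X,\Omega^1)$ of weights $i$, $pi$ and $p^2i$. This space has dimension at most $\beta_i+\beta_{pi}$, because $\beta_{p^2i}=0$. The lemma follows by comparing cardinalities.
\end{proof}

\begin{lem}\label{many}
The kernel of $\Phi$ on $\bigoplus_{12\mid i}H^1(X,Z^1)_i$ has at least $q^{N/300-p^2/2}$ elements.
\end{lem}

\begin{proof}
Let $P=\{i\in J:12\mid i,\ p^2i\in I\}$. Under $i\mapsto i/(12N)$, it corresponds to the set of points of $\frac1N\ZZ$ in
$$\Sigma=\big\{\theta\in(\tfrac34,\tfrac56):p^2\theta\in[\tfrac16,\tfrac14]+\ZZ\big\}.$$
As $\theta$ runs over $(\frac34,\frac56)$, the number $p^2\theta$ runs over an interval whose length exceeds the integer $(p^2-1)/12$. So $\Sigma$ has measure at least $(p^2-1)/(144p^2)\geq1/150$. Since $\Sigma$ is a union of at most $p^2$ intervals, $\#P\geq N/150-p^2$.

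Let $P'=\{i\in P:p^{-1}i\notin P\}$. For $i\in P$ we have $i\notin I$, so $p^{-2}i\notin P$. Thus $i\mapsto p^{-1}i$ maps $P\setminus P'$ into $P'$, and $\#P'\geq\#P/2$. The pairs $\{pi,p^2i\}$ with $i\in P'$ are disjoint, so the sum of the corresponding spaces $W_i$ is direct. Now apply Lemma \ref{kernel} to each of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kummer}]
Put $k'=k(\mu_{12})$ and $X'=X_{k'}$, and let $E'$ be the base change of $E_N$ to $K'=k'(t)$. The group $\Gamma=\mathrm{Gal}(K'/k(s))$ has order $12$ or $24$, and it acts on $X'$. Taking $\Gamma$-invariants is exact on $\FF_p$-vector spaces, and
$$H^1(X',Z^1)^\Gamma=\bigoplus_{12\mid i}H^1(X,Z^1)_i.$$
Let $\nu$ be the \'etale sheaf $\ker(1-C)$. By \eqref{seq2}, $H^1(X',\nu)$ maps onto the kernel of $1-C$ on $H^1(X',Z^1)$. Hence Lemma \ref{many} gives
$$\#H^1(X',\nu)^\Gamma\geq q^{N/300-p^2/2}.$$

We have the following $\Gamma$-equivariant exact sequences:
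\begin{gather*}
0\to\Pic(X')/p\to H^1(X',\nu)\to\Br(X')[p]\to0,\\
0\to E'(K')/p\to\Sel_p(E')\to\Sha(E')[p]\to0,\\
0\to\ZZ^2\to\Pic(X')\to E'(K')\to0.
\end{gather*}
The first comes from \eqref{seq2}. The third holds because all fibres are integral, with $\ZZ^2$ generated by the zero section and a fibre. By Theorem \ref{brauer} and Lemma \ref{basechange}.1,
$$\#\Sel_p(E_N)=\#\Sel_p(E')^\Gamma\geq p^{-2}\,\#H^1(X',\nu)^\Gamma\geq q^{N/300-p^2}.\qedhere$$
\end{proof}

To pass from $k(s)$ to $K$ while avoiding a thin set, we use a standard argument (compare \cite{Ser}, Section 3.6).

\begin{defn}\label{thin}
A subset $T\subset K$ is \emph{thin} if it is contained in the union of a finite set and finitely many sets $f_i(Y_i(K))$. Here each $Y_i$ is a geometrically integral curve over $K$, and $f_i$ is a finite \'etale map of degree at least $2$ from $Y_i$ onto an open subset of $\mathbb A^1_K$.
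\end{defn}

\begin{lem}\label{avoid}
For every thin set $T$, there are $\phi\in K\setminus K^p$ and infinitely many positive integers $N$ prime to $p$ such that $\phi^N\notin T$.
\end{lem}

\begin{proof}
Spread each $f_i$ and its Galois closure out over a dense open subset of $B$. The geometric monodromy group of $f_i$ is transitive on the sheets, so by Jordan's theorem it contains an element $\sigma_i$ without fixed points.

Infinitely many places $v$ split completely in the field of constants of the Galois closure. For almost all of them, the Galois closure reduces to a geometrically connected Galois cover over $k_v$, whose group is the geometric monodromy group. Its genus and its number of punctures are bounded. By the Chebotarev theorem for curves over finite fields, if $q_v$ is large, then $\sigma_i$ is a Frobenius element at some point $u_i\in k_v^\times$. No element of $K$ reducing to $u_i$ then lies in $f_i(Y_i(K))$, since a preimage would reduce to a $k_v$-point above $u_i$.

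Choose such a place $v_i$ for each $i$, all distinct. By weak approximation, there is $\phi\in K$ that reduces to $u_i$ at each $v_i$ and has a simple zero at some other place. Every sufficiently large $N$ congruent to $1$ modulo $p\prod_i(q_{v_i}-1)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.2]
Let $\phi\in K\setminus K^p$, so that $K/k(\phi)$ is separable of some degree $e$. Let $E_{N,\phi}$ be the base change of $E_N$ along $s\mapsto\phi$. By Proposition \ref{kummer} and Lemma \ref{basechange}.2,
$$\#\Sel_p(E_{N,\phi})\geq q^{N/300-p^2}.$$
Write $N=12a+b$ with $0\leq b<12$. Then $E_N$ has the equation $y^2=x^3+cs^{4a+b}x+cs^b$, so its height is at most $a+3$. Hence $E_{N,\phi}$ has height at most $d_N=e(a+3)$. If $E_{N,\phi}\in\cF$, then Lemma \ref{allcurves} gives
$$M_m(\cF,d_N)\geq q^{mN/300-10eN/12-O(1)}=q^{(m-250e)N/300-O(1)}.$$
It is therefore enough to find $c$ and $\phi$ such that $E_{N,\phi}\in\cF$ for infinitely many $N$ prime to $p$. The conclusion then holds for all $m>250e$.

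(a) Take any $\phi\notin K^p$, with $\phi=t$ if $K=\FF_q(t)$. Choose $c\in k^\times$ with $4c+27\neq0$, and a finite field $\FF_{q'}$ over which all branch points of $\phi:B\to\PP^1$ are rational. Let $N=12a$, where $a$ is a multiple of $q'-1$ prime to $p$. As in \eqref{surface}, the minimal discriminant of $E_N$ is the reduced divisor of zeros of $4cs^N+27$. At a finite branch point, this polynomial takes the value $27$ or $4c+27$. So $\phi$ is unramified over the discriminant, and $E_{N,\phi}$ has squarefree minimal discriminant.

(b) Take $c=1$. The preimage of $T$ under the M\"obius transformation $u\mapsto1728\cdot4u/(4u+27)$ is thin. Applying Lemma \ref{avoid} to it, we obtain $\phi$ and infinitely many $N$ with $j(E_{N,\phi})\notin T$. Since $\phi^N\notin K^p$, we also have $j(E_{N,\phi})\notin K^p$.
\end{proof}

\section{Computation in two other settings}

Proposition \ref{twist} has consequences beyond the main theorem. We first fix the height and let the finite field grow, as in Theorem \ref{known}.3.

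\begin{cor}\label{largeq}
Fix a prime $p$, an integer $n\geq1$ and a real number $m>10$. For $K=\FF_q(t)$, the moment $M_m(pn)$ tends to infinity as $q\to\infty$ through powers of $p$.
\end{cor}

\begin{proof}
A curve of height $n$ has at most $12n$ bad places. Corollary \ref{twistE} and the explicit bounds in Lemmas \ref{allcurves} and \ref{semistable} give
$$M_m(pn)\geq\frac{2^{-4n-1}p^{-12nm}}{96}\,q^{(m-10)(p-1)n}.\qedhere$$
\end{proof}

Poonen and Rains also apply their model to Jacobians of hyperelliptic curves of odd degree \cite{PR}. Here the divergence begins earlier. Let $q$ be odd, $K=k(t)$ and $g\geq1$. Let $\mathcal H_d$ be the set of polynomials $f\in k[t][x]$ that are separable of degree $2g+1$ in $x$ and have degree at most $d$ in $t$. Let $J_f$ be the Jacobian of $y^2=f(x)$.

Write $f^{(p-1)/2}=\sum_lc_lx^l$. In the basis $x^{j-1}dx/y$ ($1\leq j\leq g$), the relative Cartier operator has matrix $(c_{ip-j})_{1\leq i,j\leq g}$. Let $H(f)$ be its determinant, and let $D(f)$ be the product of the leading coefficient and the discriminant of $f$. We regard $H$ and $D$ as polynomials in the $2g+2$ coefficients of $f$.

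\begin{lem}\label{coprime}
The polynomials $H$ and $D$ are relatively prime.
\end{lem}

\begin{proof}
The zero locus of $D$ has two irreducible components, one for each of its two factors. Both contain the point $f=h^2$, where $h\in\bar k[x]$ is separable of degree $g$. At this point, the matrix above describes the Cartier operator on the span of the forms $x^{j-1}dx/h$. This span has the basis $dx/(x-r)$, where $r$ runs over the roots of $h$. These forms are fixed by the Cartier operator, so $H(h^2)\neq0$.
\end{proof}

\begin{cor}\label{hyper}
If $m>4+4/g$, then the average of $(\#\Sel_p(J_f))^m$ over $f\in\mathcal H_d$ tends to infinity with $d$.
\end{cor}

\begin{proof}
Put $n=\lfloor d/(2p)\rfloor$. For $f\in\mathcal H_{2n}$, the entries $c_l$ have degree at most $(p-1)n$ in $t$. So the Cartier operator extends to a map $\cC:\cV\to\cV^{(p)}$ with $\cV=\cO(n)^g$. Let $B^\circ$ be the set of finite places not dividing $D(f)$.

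By Lemma \ref{coprime} and \cite{Poo}, Theorem 3.1, the density of those $f$ for which $H(f)$ and $D(f)$ are coprime in $k[t]$ is $\prod_v(1-\rho_v)$. Here $\rho_v$ is the proportion of points of $k_v^{2g+2}$ at which $H=D=0$. This product is positive, since $\rho_v=O(q_v^{-2})$ and every $k_v$ admits a separable polynomial of degree $2g+1$.

At the infinite place, $v_\infty(\det\cC)=v_\infty(H(t^{-2n}f))$. For large $n$, the proportion of $f\in\mathcal H_{2n}$ for which this exceeds a given number $r$ is the measure of $\{a\in\cO_\infty^{2g+2}:v_\infty(H(a))>r\}$. This measure tends to $0$ as $r\to\infty$. Hence, for a suitable fixed $r$, a positive proportion of $f\in\mathcal H_{2n}$ satisfy both the coprimality condition and $v_\infty(\det\cC)\leq r$.

For these $f$, Lemma \ref{local} gives $h_\infty=O(1)$, and $h_v\leq p^g$ at each of the $o(n)$ places dividing $D(f)$. By Proposition \ref{twist},
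$$\#\Sel_p(J_f^{(p)})\geq q^{g(p-1)n-o(n)}.$$
Raising the coefficients to the $p$-th power is an injection $\mathcal H_{2n}\to\mathcal H_d$ that replaces $J_f$ by $J_f^{(p)}$. Since $\#\mathcal H_d=q^{(2g+2)d+O(1)}$, the average is at least
$$q^{(4g+4)n+mg(p-1)n-(4g+4)pn-o(n)}=q^{(mg-4g-4)(p-1)n-o(n)}.\qedhere$$
\end{proof}

\end{document}
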